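\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Equivariant spectral triples on quantum $SU(2)$\\
by counting multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Chakraborty--Pal characterization of the
equivariant odd spectral triples on $L_2(SU_q(2))$ with nontrivial Chern
character. No Clebsch--Gordan coefficient is used. The index pairing is
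obtained from the fusion rule by counting dimensions, and boundedness of
commutators is checked on highest weight vectors alone. The same method
shows that every class in $K^1$ comes from a 3-summable equivariant
triple, that 3 is the least possible exponent, and that for classical
$SU(2)$ a nontrivial sign raises the least exponent to 4.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33\\
{\bf Keywords.} Spectral triples, quantum group, Fredholm index.

\section{Introduction}
In Connes' noncommutative geometry a space is described by a Dirac
operator. When the space is a compact quantum group, one wants this
operator to respect the group structure and also to detect $K$-theory.
For Woronowicz's $SU_q(2)$, Chakraborty \& Pal (\cite{cp1}) showed that
both demands can be met on the $L_2$-space of the Haar state. They found a
3-summable equivariant spectral triple, proved that its Chern character is
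nontrivial (theorem~4.1 there), and characterized the equivariant triples
with nontrivial Chern character by conditions on the eigenvalues
(theorem~4.6 there).

Their proof starts from the matrices of the generators in the Peter--Weyl
basis, which come from the $q$-Clebsch--Gordan coefficients. A generator
of $K_1$ is then approximated by a polynomial, whose action is expanded
and simplified modulo compact operators. Connes (\cite{co}) later computed
the Chern character by the local index formula, and van Suijlekom et al.\
(\cite{sdlsv}) did the same for a triple on two copies of the $L_2$-space.
For the odd dimensional quantum spheres, Chakraborty \& Pal (\cite{cp3})
shortened the index calculation by passing to $q=0$. All these arguments
need the explicit matrices. There is also a quick construction in
\cite{cp2} of a Fredholm module on the $L_2$-space in each class, but it
does not treat equivariant Dirac operators.

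The present article does without the matrices. We use instead the fact
that multiplication by the fundamental unitary $U$ is an intertwiner. The
compression of $U$ by an equivariant projection is therefore a direct sum
of maps between finite dimensional spaces, and its index depends only on
their dimensions. For the triple of \cite{cp1}, one of these maps goes
from $\bbc$ to $\bbc^2$ and all the others are square, so the index is
$-1$. The same fact reduces the boundedness of commutators to a condition
on the monomials $\alpha^a\beta^b$, whose norms are found from two linear
equations. Section~3 deals with commutators and summability. Section~4
contains the index count, which uses no estimate from section~3, and the
two theorems mentioned above. In the last section we recover the result of
\cite{cp1} on classical $SU(2)$.

The principle that an equivariant index can be read off from
multiplicities goes back to Bott (\cite{bo}). Index computations by
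representation theory on the Podle\'s sphere can be found in Wagner
(\cite{wa}) and Voigt (\cite{vo}). The use of $U$ as a test class is also
known (\cite{co}, \cite{cp2}, \cite{sdlsv}, and remark~5.1 in \cite{cp1}),
and highest weight vectors were used by Saurabh (\cite{sa}) to bound the
growth of eigenvalues. The two elementary lattice arguments in the proof
of theorem~\ref{diag} are those of \cite{cp1}, and are given in full.

Unless a statement says otherwise, \emph{$q$ is any number in $(0,1]$}.

\section{Preliminaries}
Let $\cla=C(SU_q(2))$ be the universal unital $C^*$-algebra with
generators $\alpha$, $\beta$ and relations
\[
\alpha^*\alpha+\beta^*\beta=I=\alpha\alpha^*+q^2\beta\beta^*,\quad
\alpha\beta=q\beta\alpha,\quad \alpha\beta^*=q\beta^*\alpha,\quad
\beta^*\beta=\beta\beta^*,
\]
and let $\cla_f$ be the $*$-algebra of polynomials in the generators. The
fundamental unitary and the coproduct are
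\[
U=(u_{kl})=\begin{pmatrix}\alpha&-q\beta^*\\ \beta&\alpha^*\end{pmatrix},
\qquad \Delta(u_{kl})=\sum_r u_{kr}\otimes u_{rl}.
\]
Write $h$ for the Haar state and $\clh$ for the completion of $\cla_f$ in
the norm $\|\xi\|=h(\xi^*\xi)^{1/2}$. The algebra $\cla$ acts on $\clh$ by
left multiplication.

By a representation we mean a right $\cla_f$-comodule, and by an
intertwiner a comodule map. Weights refer to the circle subgroup
$\alpha\mapsto z$, $\beta\mapsto0$. They add in tensor products. As for
compact groups, tensor products of unitary representations are unitary,
distinct isotypic components of a unitary representation are orthogonal,
and the adjoint of an intertwiner between unitary representations is an
intertwiner. We will use three standard facts (\cite{wo1}, \cite{wo2};
chapter~4 in \cite{ks}).

\begin{enumerate}
\item \emph{Fusion rule.} The irreducible unitary representations are
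$V_N$, $N\in\bbn=\{0,1,\ldots\}$, where $V_N$ has dimension $N+1$ and
weights $N,N-2,\ldots,-N$. The space $V_1=\bbc^2$ has the coaction
$v_l\mapsto\sum_r v_r\otimes u_{rl}$, so $v_1$ has weight 1. With
$V_{-1}=0$,
\begin{equation}\label{fusion}
V_1\otimes V_N\cong V_{N-1}\oplus V_{N+1}.
\end{equation}

\item \emph{Peter--Weyl theorem.} Let $\clh_N$ be the span of the matrix
entries of $V_N$. Then $\cla_f$ is the orthogonal direct sum of the
$\clh_N$, and $\Delta$ makes $\clh_N$ a unitary representation equivalent
to $N+1$ copies of $V_N$. The space $W_N$ of vectors of weight $N$ in
$\clh_N$ has the orthonormal basis
\[
f_{ab}=\alpha^a\beta^b/\|\alpha^a\beta^b\|,\qquad a,b\in\bbn,\quad a+b=N.
\]

\item \emph{Modular property.} For $x\in\cla_f$,
\begin{equation}\label{modular}
h(\alpha^*x)=q^2h(x\alpha^*),\qquad h(\beta^*x)=h(x\beta^*).
\end{equation}
\end{enumerate}

The matrix $U$ acts on pairs $(\xi_1,\xi_2)$ of elements of $\cla_f$.
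These pairs form a representation in two ways: as the direct sum
$\cla_f\oplus\cla_f$, and as the tensor product $V_1\otimes\cla_f$, where
a pair is identified with $v_1\otimes\xi_1+v_2\otimes\xi_2$. The inner
product is the same in both cases.

\begin{lmma}\label{intertwiner}
The map $U:V_1\otimes\cla_f\to\cla_f\oplus\cla_f$ is an intertwiner. In
particular, $u_{kl}\clh_N\subseteq\clh_{N-1}\oplus\clh_{N+1}$.
\end{lmma}
\begin{proof}
Write $\Delta(\xi)=\xi_{(1)}\otimes\xi_{(2)}$. The coaction sends
$v_l\otimes\xi$ to $\sum_r v_r\otimes\xi_{(1)}\otimes u_{rl}\xi_{(2)}$.
Applying the $k$th row of $U$ to the first two factors gives
$\sum_r u_{kr}\xi_{(1)}\otimes u_{rl}\xi_{(2)}=\Delta(u_{kl}\xi)$, as
required. The second claim follows from (\ref{fusion}).
\end{proof}

The only coefficients we need are the following. Put
$[k]=1+q^2+\cdots+q^{2k-2}$ and $[0]=0$.

\begin{lmma}\label{shifts}
One has $\alpha f_{ab}=\lambda_{ab}f_{a+1,b}$ and
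$\beta f_{ab}=\mu_{ab}f_{a,b+1}$, where $\lambda_{ab},\mu_{ab}>0$ and
\[
\lambda_{ab}^2=q^{2b+2}\frac{[a+1]}{[a+b+2]},\qquad
\mu_{ab}^2=\frac{[b+1]}{[a+b+2]}.
\]
\end{lmma}
\begin{proof}
Drop the subscripts. The relation $\alpha\beta=q\beta\alpha$ shows that
positive numbers $\lambda$, $\mu$ as in the first two equations exist, and
that $f\alpha=q^{-b}\alpha f$ and $f\beta=q^a\beta f$. Hence, using
(\ref{modular}) in the second line,
\begin{align*}
1&=h\bigl(f^*(\alpha^*\alpha+\beta^*\beta)f\bigr)=\lambda^2+\mu^2,\\
1&=h\bigl(f^*f(\alpha\alpha^*+q^2\beta\beta^*)\bigr)
  =q^{-2}\|f\alpha\|^2+q^2\|f\beta\|^2
  =q^{-2b-2}\lambda^2+q^{2a+2}\mu^2.
\end{align*}
For $q<1$ the stated values are the unique solution. For $q=1$ they follow
from the classical integral $\|\alpha^a\beta^b\|^2=a!\,b!/(a+b+1)!$ over
the 3-sphere.
\end{proof}

\section{Equivariant Dirac operators}
We begin with the definitions. A self-adjoint operator $D$ on $\clh$ is
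\textbf{equivariant} if it commutes with the right regular representation.
This means that $D$ is the closure of a direct sum of self-adjoint
intertwiners $\clh_N\to\clh_N$. By Schur's lemma, $D|_{\clh_N}$ consists
of $N+1$ copies of
\[
D_N:=D|_{W_N},
\]
and any sequence of self-adjoint operators $D_N$ can occur. We call $D$ a
\textbf{Dirac operator} if $(\cla_f,\clh,D)$ is a spectral triple, that
is, if $D$ has compact resolvent and $[D,x]$ is bounded for every
$x\in\cla_f$. Boundedness can be tested on the core $\cla_f$.

An equivariant $D$ is \textbf{diagonal} if $Df_{ab}=d_{ab}f_{ab}$ for some
real numbers $d_{ab}$. In the notation of \cite{cp1}, the vector
$e^{(n)}_{i,-n}$ is a multiple of $f_{n-i,n+i}$. So the diagonal operators
are those written there as $e^{(n)}_{ij}\mapsto d(n,i)e^{(n)}_{ij}$, with
$d(n,i)=d_{n-i,n+i}$.

\begin{rmrk}
In \cite{cp1} all equivariant Dirac operators are taken to be diagonal.
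This is not automatic, since one can replace $D_1$ by any self-adjoint
operator on $W_1$. The conditions on $d(n,i)$ in that paper should thus be
read as describing the diagonal ones. We assume diagonality only where the
numbers $d_{ab}$ appear.
\end{rmrk}

\begin{ppsn}\label{reduction}
Let $D$ be equivariant. The commutators $[D,x]$, $x\in\cla_f$, are all
bounded if and only if there is a constant $C$ such that
\begin{equation}\label{top}
\|[D,\alpha]\xi\|^2+\|[D,\beta]\xi\|^2\le C^2\|\xi\|^2
\qquad\text{for all $N$ and all $\xi\in W_N$.}
\end{equation}
\end{ppsn}
\begin{proof}
Necessity is clear. Assume (\ref{top}). By the Leibniz rule it is enough
to treat $x$ in the span of the $u_{kl}$, which is closed under adjoints.
For such $x$, lemma~\ref{intertwiner} gives $[D,x]=[D,x]^++[D,x]^-$, where
$[D,x]^\pm$ maps each $\clh_N$ to $\clh_{N\pm1}$. Since $[D,x]^-$ is the
formal adjoint of $-[D,x^*]^+$, we need only bound the operators
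$[D,u_{kl}]^+$. The $\clh_N$ are mutually orthogonal, so it suffices to
show that the intertwiners
\[
T_N=\bigl([D,u_{kl}]^+\bigr)_{k,l}:
V_1\otimes\clh_N\longrightarrow\clh_{N+1}\oplus\clh_{N+1}
\]
have norm at most $C$.

Suppose $T_N\ne0$. The eigenspace of $T_N^*T_N$ for the eigenvalue
$\|T_N\|^2$ is a nonzero subrepresentation on which $T_N$ is injective. It
is therefore a sum of copies of $V_{N+1}$, and contains a unit vector of
weight $N+1$. In $V_1\otimes\clh_N$ such a vector must be $v_1\otimes\xi$
with $\xi\in W_N$. Its image is $([D,\alpha]\xi,[D,\beta]\xi)$, and so
$\|T_N\|\le C$.
\end{proof}

For diagonal operators this becomes a condition on the eigenvalues. Given
positive integers $a_0$ and $b_0$, divide the complement in $\bbn^2$ of
the box $\{a\le a_0,\ b\le b_0\}$ into the sets
\begin{equation}\label{pieces}
\{(a,b):a>a_0\}\qquad\text{and}\qquad\{(r,b):b>b_0\},\quad 0\le r\le a_0.
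\end{equation}

\begin{thm}\label{diag}
Let $q<1$. A diagonal operator $D$ is a Dirac operator if and only if
\begin{gather}
d_{a,b+1}-d_{ab}=O(1),\label{row}\\
d_{a+1,b}-d_{ab}=O(b+1),\label{column}
\end{gather}
and
\begin{equation}\label{proper}
\parbox{0.8\textwidth}{for every $R\ge0$ one can choose $a_0,b_0$ so that
on each set in (\ref{pieces}), either $d_{ab}>R$ throughout or
$d_{ab}<-R$ throughout.}
\end{equation}
\end{thm}
\begin{proof}
We have $1\le[k]\le(1-q^2)^{-1}$ for $k\ge1$, so $\mu_{ab}$ and
$q^{-b}\lambda_{ab}$ lie between two positive constants. Thus (\ref{top})
amounts to (\ref{row}) together with $d_{a+1,b}-d_{ab}=O(q^{-b})$. This
last estimate follows from (\ref{column}). It also implies
(\ref{column}), because (\ref{row}) gives
$|d_{a+1,b}-d_{ab}|\le|d_{a+1,0}-d_{a0}|+O(b)$.

The resolvent is compact exactly when $|d_{ab}|\to\infty$ as
$a+b\to\infty$, and (\ref{proper}) implies this. Conversely, let $D$ be a
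Dirac operator. Join each $(a,b)$ to $(a,b+1)$, and each $(a,0)$ to
$(a+1,0)$. Along these edges $d_{ab}$ changes by at most a constant $K$.
Choose a box outside which $|d_{ab}|>\max(R,K)$. No edge outside the box
joins values of opposite sign, and each set in (\ref{pieces}) is
connected. This gives (\ref{proper}).
\end{proof}

For $q<1$ and $m\in\bbn$, let $D^{(m)}$ be the diagonal operator with
\begin{equation}\label{examples}
d_{ab}=\begin{cases}-(a+b+1)&\text{if }a<m,\\
a+b+1&\text{if }a\ge m.\end{cases}
\end{equation}
Neighbouring values differ by 1, except that $d_{mb}-d_{m-1,b}=2m+2b+1$.
So $D^{(m)}$ is a Dirac operator. The operator studied in \cite{cp1} is
$D^{(1)}$.

Recall that $D$ is \textbf{$p$-summable} if $(I+D^2)^{-p/2}$ lies in the
Dixmier ideal $\mathcal{L}^{(1,\infty)}$. This holds when $D$ has $O(R^p)$
eigenvalues in $[-R,R]$, and it implies $\Tr(I+D^2)^{-s/2}<\infty$ for all
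$s>p$. Since $|D^{(m)}|=N+1$ on $\clh_N$ and $\dim\clh_N=(N+1)^2$, each
$D^{(m)}$ is 3-summable. The exponent cannot be lowered.

\begin{thm}\label{three}
No equivariant Dirac operator is $p$-summable with $p<3$.
\end{thm}
\begin{proof}
Define $S_N:W_N\oplus W_N\to W_{N+1}$ by
$S_N(\xi,\eta)=q^{-1}\alpha\xi+\beta\eta$. From lemma~\ref{shifts} and the
identity $q^{2b}[a]+[b]=[a+b]$ we get
\begin{equation}\label{coisometry}
S_NS_N^*=\frac{[N+1]}{[N+2]}\,I.
\end{equation}
So $S_N$ is a coisometry multiplied by a number not less than $1/\sqrt2$.
If $D$ is an equivariant Dirac operator, then
$\|D_{N+1}S_N-S_N(D_N\oplus D_N)\|$ is bounded by a constant $K$, whence
$\|D_{N+1}\|\le\|D_N\|+\sqrt2K$. Thus the $(N+1)^2$ eigenvalues of $D$ on
$\clh_N$ are all $O(N+1)$, and $\Tr(I+D^2)^{-3/2}=\infty$.
\end{proof}

\section{Computation of the index pairing}
Let $D$ be an equivariant Dirac operator, let $P$ be its spectral
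projection for $(-\infty,0)$, and put $\sign D=I-2P$. As for any spectral
triple, $[P,x]$ is compact for all $x\in\cla$, and $\sign D$ defines a
class $[D]\in K^1(\cla)$ (\cite{bj}). For a unitary matrix $u$ over
$\cla$, the compression $PuP$ to the range of $P$, with $P$ applied in
each coordinate, is therefore Fredholm. The pairing with $K_1(\cla)$ is
\[
\langle[u],[D]\rangle=-\ind PuP.
\]
As in \cite{cp1}, the Chern character is called \textbf{nontrivial} if
this pairing is not identically zero, and $\sign D$ is called
\textbf{nontrivial} if both $P$ and $I-P$ have infinite rank.

\begin{thm}\label{count}
Let $p_N$ be the number of negative eigenvalues of $D_N$, counted with
multiplicity, and let $m=\langle[U],[D]\rangle$. Then either $p_N=m$ for
all large $N$, or $p_N=N+1+m$ for all large $N$.
\end{thm}
\begin{proof}
The space $P\clh$ contains $V_N$ exactly $p_N$ times. Regard $T=PUP$ as a
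map
\[
T:V_1\otimes P\clh\longrightarrow P\clh\oplus P\clh,
\]
and let $X_N$ and $Y_N$ be the $V_N$-isotypic components of its source and
target. By (\ref{fusion}), with $p_{-1}=0$,
\[
\dim X_N=(N+1)(p_{N-1}+p_{N+1}),\qquad \dim Y_N=2(N+1)p_N.
\]
By lemma~\ref{intertwiner}, $T$ is the orthogonal direct sum of maps
$X_N\to Y_N$. Since $T$ is Fredholm, all but finitely many of these are
bijective, and $\ind T$ is the sum of their indices $\dim X_N-\dim Y_N$.
The sum telescopes: for all large $M$,
\[
m=\sum_{N=0}^M(N+1)(2p_N-p_{N-1}-p_{N+1})=(M+2)p_M-(M+1)p_{M+1}.
\]
Equivalently, $(p_M-m)/(M+1)=(p_{M+1}-m)/(M+2)$. So there is a constant
$s$ with $p_M=s(M+1)+m$ for all large $M$. Now $s=p_{M+1}-p_M$ is an
integer, and $0\le p_M\le M+1$ forces $s=0$ or $s=1$.
\end{proof}

The first consequence contains theorem~4.1, proposition~4.4 and
corollary~4.5 of \cite{cp1}.

\begin{crlre}\label{classes}
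Let $q<1$. Then $\langle[U],[\pm D^{(m)}]\rangle=\pm m$ for all
$m\in\bbn$. In particular, $D^{(1)}$ has nontrivial Chern character. Every
element of $K^1(\cla)$ is the class of one of the 3-summable equivariant
Dirac operators $\pm D^{(m)}$.
\end{crlre}
\begin{proof}
For large $N$ we have $p_N=m$ in the case of $D^{(m)}$, and $p_N=N+1-m$ in
the case of $-D^{(m)}$. This gives the pairings. For the last statement,
recall that $K^1(\cla)\cong\bbz$. Indeed, $\cla$ is a separable type~I
algebra with $K_0(\cla)\cong K_1(\cla)\cong\bbz$ (\cite{mnw}), so the
universal coefficient theorem (theorem~1.17 in \cite{rs}) identifies
$K^1(\cla)$ with $\mathrm{Hom}(K_1(\cla),\bbz)$. Pairing with $[U]$ is a
homomorphism from this infinite cyclic group onto $\bbz$, hence a
bijection.
\end{proof}

We can now complete the characterization. Its second part is theorem~4.6
of \cite{cp1}.

\begin{thm}\label{main}
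An equivariant self-adjoint operator $D$ gives a spectral triple with
nontrivial Chern character if and only if it satisfies (\ref{top}), has
compact resolvent and has nontrivial sign.

For $q<1$ and diagonal $D$, this happens if and only if (\ref{row}),
(\ref{column}) and (\ref{proper}) hold and
\begin{equation}\label{sign}
\parbox{0.8\textwidth}{for some $a_0,b_0$, the sign of $d_{ab}$ is
constant on each set in (\ref{pieces}), and two of these sets carry
opposite signs.}
\end{equation}
\end{thm}
\begin{proof}
By proposition~\ref{reduction}, the first two conditions say that $D$ is a
Dirac operator. Assume that it is. If $P$ or $I-P$ has finite rank, then
$PuP$ has index zero for every unitary $u$, and the Chern character is
trivial. Conversely, if the Chern character is trivial, then $m=0$ in
theorem~\ref{count}. So $p_N=0$ for all large $N$, or $p_N=N+1$ for all
large $N$, which means that $P$ or $I-P$ has finite rank.

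The second part follows from the first and theorem~\ref{diag}. Indeed, the
sets in (\ref{pieces}) are infinite and cover all but finitely many points
of $\bbn^2$. Given (\ref{proper}), condition (\ref{sign}) therefore says
exactly that both signs occur infinitely often.
\end{proof}

\section{The classical case}
In this section $q=1$, so that $[k]=k$. Theorem~\ref{count} is still
valid, and it now forces some eigenvalues to be small.

\begin{thm}
An equivariant Dirac operator on $L_2(SU(2))$ with nontrivial sign is not
$p$-summable for any $p<4$.
\end{thm}
\begin{proof}
The kernel of $D$ is finite dimensional. By theorem~\ref{count}, after
replacing $D$ with $-D$ if necessary, we have $p_N=m>0$ for all large $N$.
Fix such an $N$, and take an orthonormal basis $\xi_1,\ldots,\xi_m$ of
$PW_N$ consisting of eigenvectors of $D$. By (\ref{coisometry}),
\[
\sum_{r=1}^m\bigl(\|P\alpha\xi_r\|^2+\|P\beta\xi_r\|^2\bigr)
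\le\Tr_{W_{N+1}}(PS_NS_N^*P)=m\,\frac{N+1}{N+2}.
\]
Since $\|\alpha\xi_r\|^2+\|\beta\xi_r\|^2=1$, one of these vectors, say
$\xi$, satisfies
\[
\|(I-P)\alpha\xi\|^2+\|(I-P)\beta\xi\|^2\ge\frac1{N+2}.
\]
Write $D\xi=-t\xi$ with $t>0$. Then $[D,x]\xi=(D+t)x\xi$, and $D+t\ge t$
on the range of $I-P$. So (\ref{top}) gives $t^2\le C^2(N+2)$. The
eigenvalue $-t$ occurs at least $N+1$ times in $\clh_N$. Summing over all
large $N$,
\[
\Tr(I+D^2)^{-2}\ge\sum_N\frac{N+1}{(1+C^2(N+2))^2}=\infty.\qedhere
\]
\end{proof}

\begin{rmrk}
The exponent 4 is attained. Write $N=a+b$ and take
$d_{ab}=\pm\sqrt{(a+1)(N+1)}$, with the minus sign exactly when $a=0$.
Then $\mu_{ab}|d_{a,b+1}-d_{ab}|\le1$ and
$\lambda_{0b}|d_{1b}-d_{0b}|\le1+\sqrt2$, while for $a\ge1$,
\[
\lambda_{ab}|d_{a+1,b}-d_{ab}|\le
\sqrt{\frac{a+1}{N+2}}\cdot\frac{a+N+3}{\sqrt{(a+2)(N+2)}}\le2.
\]
So (\ref{top}) holds. The number of eigenvalues in $[-R,R]$ is at most
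$\sum_a\bigl(R^2/(a+1)\bigr)^2=O(R^4)$. Thus $D$ is a 4-summable Dirac
operator, and $\langle[U],[D]\rangle=1$ because $p_N=1$ for all $N$.
\end{rmrk}

\end{document}
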